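# Optimal concentration bounds for a kernel-embedding test of elliptical distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Li (2024) measures departure from ellipticity by the norm of a kernel operator, and proves that its plug-in estimate is consistent when the dimension $d$ and sample size $n$ satisfy $\log n\prec d\prec n^{1/4}$. In this paper, we determine the exact worst-case rates for this problem over Lipschitz kernels. In units of the Lipschitz constant of the directional kernel, the plug-in statistic has error of order $\min\{1,\sqrt{d/n}+d^{3/2}/n\}$, so it is uniformly consistent if and only if $d=o(n^{2/3})$. We construct a corrected statistic with error $\min\{1,\sqrt{d/n}\}$ and show that no estimator does better. Thus uniform consistency is possible if and only if $d=o(n)$. These rates have no logarithmic factors. They need only four moments and a condition on the mass near the center, and no bound on the eigenvalues of the covariance matrix. We also establish consistency for the Gaussian kernel in polar angles, which is not Lipschitz on the sphere.

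## 1. Introduction

Many methods in sufficient dimension reduction and graphical modeling assume that the data are elliptically distributed. These methods are often applied with many variables, so it is important to know up to what dimension the assumption can be checked.

Several tests have been developed for large dimensions. Wang and Lopes (2024) compares two estimates of a kurtosis parameter, and Wu, Yang, Deng and Guo (2026) compares the marginal kurtoses with one another. Zhang and Feng (2026) uses correlations between the radius and the coordinates of the direction. Each of these tests a necessary condition for ellipticity. Tang and Li (2024) instead uses an operator $\Sigma_{U\Theta}$ that, for suitable kernels, vanishes only under ellipticity. Theorem 5 of that paper bounds the error in estimating $\|\Sigma_{U\Theta}\|_{\rm HS}$ by a quantity of order at least $d^2/\sqrt n$, and Theorem 6 deduces consistency for $\log n\prec d\prec n^{1/4}$. We know of no later improvement. For kernel discrepancies that involve no standardization, the minimax rate is $n^{-1/2}$; see Cribeiro-Ramallo, Kalinke and Szabó (2026).

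In this paper, we find the exact cost of standardization. The idea is to treat directions and radii separately. The directions are estimated with error $\sqrt{d/n}$, however ill-conditioned the covariance matrix is. The radii have size $\sqrt d$, and their relative error consists of a fluctuation of order $n^{-1/2}$ and a bias of order $d/n$. We show that the fluctuation is unavoidable, that the bias does affect the plug-in statistic, and that the bias can be removed.

To remove it, we estimate a Neumann series by U-statistics. This device comes from the theory of higher order influence functions (Robins, Li, Tchetgen and van der Vaart, 2008; Liu, Mukherjee, Newey and Robins, 2017); see also Kong and Valiant (2018) and Liu, Li, Gu and Liu (2026). The closest result we know is in Chang and Kuchibhotla (2026), which uses an expansion of logarithmic order to treat functionals of the precision matrix when $d\log^2n=o(n)$. Our addition is a variance bound, obtained by counting permutations by their turning points, that holds under four moments for $d$ up to a constant multiple of $n$.

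Section 2 gives the notation and assumptions. Sections 3 and 4 treat the plug-in and corrected statistics, and Section 5 gives matching lower bounds. Section 6 concerns kernels in polar angles, and Section 7 discusses limitations. The proofs are in the Appendix.

## 2. The kernel embedding and its estimate

### 2.1. The operator

Let $X_1,\dots,X_n$ be independent copies of $X\in\mathbb R^d$, $d\ge2$, with mean $\mu$ and nonsingular covariance matrix $\Sigma$. Write $E_n$ for the sample average, $\hat\mu=E_nX$ and $\hat\Sigma=E_n[(X-\hat\mu)(X-\hat\mu)^{\mathsf T}]$. Let
$$W=\Sigma^{-1/2}(X-\mu),\qquad U=\|W\|,\qquad V=W/U,\qquad \Theta=g(V).$$
Here $g$ gives the polar angles of a unit vector: $v_j=\cos\theta_1\cdots\cos\theta_{j-1}\sin\theta_j$ for $j<d$ and $v_d=\cos\theta_1\cdots\cos\theta_{d-1}$, with $\theta_{d-1}\in(-\pi,\pi]$ and the other angles in $[-\pi/2,\pi/2]$. Define $\hat W_i,\hat U_i,\hat V_i,\hat\Theta_i$ in the same way from $\hat\mu$ and $\hat\Sigma$. If $\hat\Sigma$ is singular or $\hat W_i=0$, set $\hat U_i=0$ and let $\hat V_i$ be a fixed unit vector. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm.

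Let $\kappa_U$ and $\kappa_\Theta$ be positive definite kernels. Let $\tilde\kappa_\Theta(\cdot,\theta)=\kappa_\Theta(\cdot,\theta)-E_0\kappa_\Theta(\cdot,\Theta)$, where $V$ is uniform on the sphere under $E_0$. With $\Phi(r,v)=\kappa_U(\cdot,r)\otimes\tilde\kappa_\Theta(\cdot,g(v))$, the operators of Tang and Li (2024) are
$$\Sigma_{U\Theta}=E\,\Phi(U,V),\qquad \breve\Sigma_{U\Theta}=E_n\Phi(\hat U,\hat V).$$
We write $\Delta=\|\Sigma_{U\Theta}\|_{\rm HS}$, which is zero when $X$ is elliptical.

### 2.2. Assumptions

Fix $K\ge1$. The positive constants $c$ and $C$ depend only on $K$ and may change between occurrences.

**Assumption 1.** $E(v^{\mathsf T}W)^4\le K$ for every unit vector $v$.

**Assumption 2.** $E\min(U^{-1},U^{-2})\le K/d$.

**Assumption 3.** For all $r,r'\ge0$ and unit vectors $v,v'$,
$$\kappa_U(r,r)\le K,\qquad\|\kappa_U(\cdot,r)-\kappa_U(\cdot,r')\|\le K|r-r'|,\tag{2.1}$$
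$$\|\kappa_\Theta(\cdot,g(v))-\kappa_\Theta(\cdot,g(v'))\|\le L\|v-v'\|.\tag{2.2}$$

The number $L>0$ may depend on $d$ and $n$. The last assumption is needed only for the tail bound of the plug-in statistic.

**Assumption 4.** $E\exp(a^{\mathsf T}W)\le\exp(K\|a\|^2)$ for all $a\in\mathbb R^d$.

Tang and Li (2024) assumes that the eigenvalues of $\Sigma$ are bounded above and away from zero, that $X$ is sub-Gaussian, and that $W$ has density at most $C^d$. We call these three requirements condition (TL). That paper also assumes bounded kernels satisfying Assumption 3 with $L=L_V/d$ for a constant $L_V$.

Condition (TL) clearly implies Assumptions 1 and 4. It also gives $P(U\le t)\le(Ct/\sqrt d)^d$, by the formula for the volume of a ball. Hence $EU^{-2}\le C/d$ for $d\ge3$ and $EU^{-1}\le C$ for $d=2$, so Assumption 2 holds as well.

Assumption 3 gives $\|\tilde\kappa_\Theta(\cdot,g(v))\|\le2L$, and therefore
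$$\|\Phi(r,v)\|_{\rm HS}\le CL,\qquad\|\Phi(r,v)-\Phi(r',v')\|_{\rm HS}\le CL\{(1\wedge|r-r'|)+\|v-v'\|\}.\tag{2.3}$$
When $L=L_V/d$, both $\Delta$ and its estimate thus tend to zero merely because $d\to\infty$. We use the more demanding notion of consistency in which the error divided by $L$ tends to zero.

## 3. Concentration bounds for the plug-in statistic

The next theorem bounds the error of the operator, and hence also the error of its norm.

**Theorem 1.** *Suppose Assumptions 1–3 hold. Then, for all $n$ and $d$,*
$$E\|\breve\Sigma_{U\Theta}-\Sigma_{U\Theta}\|_{\rm HS}\le CL\min\Big\{1,\sqrt{\frac dn}+\frac{d^{3/2}}n\Big\}.\tag{3.1}$$
*If Assumption 4 also holds, then for every $u\ge1$, with probability at least $1-e^{-u}$,*
$$\|\breve\Sigma_{U\Theta}-\Sigma_{U\Theta}\|_{\rm HS}\le CL\min\Big\{1,\sqrt{\frac{du}n}+\frac{d^{3/2}}n\Big\}.\tag{3.2}$$

Taking $L=L_V/d$ and using $\min(1/d,\sqrt d/n)\le n^{-2/3}$, we obtain a bound that is uniform in the dimension.

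**Corollary 1.** *Under the hypotheses of Theorem 5 of Tang and Li (2024), for all $n$, $d$ and $u\ge1$,*
$$P\Big(\big|\|\breve\Sigma_{U\Theta}\|_{\rm HS}-\Delta\big|>CL_V\big\{\sqrt{u/(nd)}+n^{-2/3}\big\}\Big)\le e^{-u}.$$

## 4. Construction of a corrected statistic

### 4.1. Estimating a Mahalanobis distance

Take two disjoint groups of $2m$ observations. Pair the observations in each group and form the $m$ differences $(X-X')/\sqrt2$. Call these $\zeta_j$ in the first group and $\zeta_j'$ in the second.

The first group gives a rough estimate of $\Sigma$ through truncated directional variances, in the spirit of Catoni (2016). Let
$$\Psi(a)=\frac1m\sum_{j=1}^m\min\big\{(a^{\mathsf T}\zeta_j)^2,\sqrt{m/d}\big\}.\tag{4.1}$$
Call a positive definite matrix $Q$ *admissible* if $|\Psi(a)-1|\le1/5$ whenever $a^{\mathsf T}Qa=1$. Let $Q$ be the first admissible matrix in a fixed enumeration of the rational matrices, or $Q=I$ if there is none.

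Put $\xi_j=Q^{-1/2}\zeta'_j$, $N=\lfloor\frac12\log_2m\rfloor$ and $(m)_k=m!/(m-k)!$. Define
$$H=I+\sum_{k=1}^N\frac1{(m)_k}\sum_{j_1,\dots,j_k\ {\rm distinct}}(I-\xi_{j_1}\xi_{j_1}^{\mathsf T})\cdots(I-\xi_{j_k}\xi_{j_k}^{\mathsf T}),\qquad\hat\Omega=Q^{-1/2}HQ^{-1/2}.$$

**Proposition 1.** *Suppose Assumption 1 holds and $d\le cm$. There is an event determined by the first group, of probability at least $1-C\sqrt{d/m}$, on which, for every $x\in\mathbb R^d$,*
$$E\big[(x^{\mathsf T}\hat\Omega x-x^{\mathsf T}\Sigma^{-1}x)^2\mid\text{first group}\big]\le C(x^{\mathsf T}\Sigma^{-1}x)^2/m.$$

### 4.2. The statistic

Let $m=\lfloor(n-1)/4\rfloor$. For each $i$, form the two groups from observations other than $X_i$. Let $\hat\Omega_i$ be the resulting matrix and $\check\mu_i$ the mean of the first group. Define
$$\tilde U_i=\{(X_i-\check\mu_i)^{\mathsf T}\hat\Omega_i(X_i-\check\mu_i)\}_+^{1/2},\qquad\tilde\Sigma_{U\Theta}=E_n\Phi(\tilde U,\hat V),$$
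with $\tilde U_i=0$ if $m=0$. Only the radii have been changed.

For a tail bound we use the standard median device. Given $u\ge1$, take $b=\lceil8u\rceil$ disjoint blocks of size $\lfloor n/b\rfloor$. Let $\tilde\Delta_u$ be a median of the $b$ values of $\|\tilde\Sigma_{U\Theta}\|_{\rm HS}$, or $0$ if $b>n$.

**Theorem 2.** *Suppose Assumptions 1–3 hold. Then, for all $n$, $d$ and $u\ge1$,*
$$E\|\tilde\Sigma_{U\Theta}-\Sigma_{U\Theta}\|_{\rm HS}\le CL\min\{1,\sqrt{d/n}\},\qquad P\big(|\tilde\Delta_u-\Delta|>CL\min\{1,\sqrt{du/n}\}\big)\le e^{-u}.$$

## 5. Lower bounds and the range of consistency

One pair of kernels shows that both rates are sharp. Let $p=\lfloor d/2\rfloor$, $h(v)=\sum_{j\le p}v_j^2-\sum_{p<j\le2p}v_j^2$, and
$$\kappa_U(r,r')=e^{-(r-r')^2/2},\qquad\kappa_\Theta(g(v),g(v'))=\frac{L^2}5\big\{1+h(v)h(v')+e^{-\|v-v'\|^2/2}\big\}.\tag{5.1}$$
These kernels are bounded and nonnegative. They satisfy Assumption 3 because $h$ is 2-Lipschitz on the sphere. Their product is characteristic, since it has a Gaussian kernel in $(r,v)$ as a summand.

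**Theorem 3.** *Use the kernels (5.1), and let $P$ range over the distributions satisfying (TL) with suitable absolute constants. There is an absolute constant $c>0$ such that the following hold for all $n\ge1$ and $d\ge2$.*

*(a) For every estimator $\hat\Delta$ and every $u\ge1$,*
$$\sup_PP\big(|\hat\Delta-\Delta|\ge cL\min\{1,\sqrt{du/n}\}\big)\ge\tfrac14e^{-u/2}.$$

*(b) For the plug-in statistic,*
$$\sup_PE\big|\|\breve\Sigma_{U\Theta}\|_{\rm HS}-\Delta\big|\ge cL\min\{1,\sqrt{d/n}+d^{3/2}/n\}.$$

Call $\hat\Delta$ *uniformly consistent* if, for every $K$, $L^{-1}E|\hat\Delta-\Delta|\to0$ uniformly over the distributions and kernels satisfying Assumptions 1–3. Theorems 1–3 give the following.

**Corollary 2.** *The statistic $\|\breve\Sigma_{U\Theta}\|_{\rm HS}$ is uniformly consistent if and only if $d=o(n^{2/3})$. A uniformly consistent estimator exists if and only if $d=o(n)$, and then $\|\tilde\Sigma_{U\Theta}\|_{\rm HS}$ is one.*

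Theorem 2 also yields a test. Choose $t_n$ with $t_n/(L\sqrt{d/n})\to\infty$, and reject ellipticity when $\|\tilde\Sigma_{U\Theta}\|_{\rm HS}>t_n$. By Markov's inequality, the size tends to zero and the power against $\Delta\ge2t_n$ tends to one, uniformly under Assumptions 1–3.

## 6. Kernels in polar angles

The computations in Tang and Li (2024) use $\kappa_\Theta(\theta,\theta')=\exp(-\gamma\|\theta-\theta'\|^2)$. This kernel violates (2.2) for every $L$, because $\theta_{d-1}$ jumps from $\pi$ to $-\pi$. So it is covered neither by their concentration bound for unknown $\mu$ and $\Sigma$ nor by Theorem 1. The next theorem covers it, for bounded $\gamma$.

**Theorem 4.** *Suppose Assumption 1 and (2.1) hold, $\kappa_\Theta(\theta,\theta)\le K$, and $\|\kappa_\Theta(\cdot,\theta)-\kappa_\Theta(\cdot,\theta')\|\le K\|\theta-\theta'\|$. Suppose further that $\lambda_{\max}(\Sigma)\le K\lambda_{\min}(\Sigma)$ and that, for every $k$, any $k$ coordinates of $W$ have joint density at most $K^k$. Then*
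$$E\|\breve\Sigma_{U\Theta}-\Sigma_{U\Theta}\|_{\rm HS}\le C\Big\{\Big(\frac{d\log d}n\Big)^{1/3}+\frac{d^{3/2}}n\Big\},\qquad E\|\tilde\Sigma_{U\Theta}-\Sigma_{U\Theta}\|_{\rm HS}\le C\Big(\frac{d\log d}n\Big)^{1/3}.$$

## 7. Discussion

The rates in Sections 3–5 are optimal over the class of Lipschitz kernels. A particular kernel may allow a faster rate, and we do not claim that Theorem 4 is sharp.

The corrected statistic settles what is statistically possible, but it is not a fast algorithm. The matrix $H$ has $n^{O(\log n)}$ terms, and $Q$ is defined by a search. Finally, our results concern concentration and consistency. They do not give a limiting null distribution for growing $d$.

## Appendix: Proofs

### A.1. Notation and two lemmas

Let $\epsilon=\sqrt{d/n}$. Since $\Phi$ is bounded, in proving the upper bounds we may assume $\epsilon\le c$. Put
$$\bar W=E_nW,\quad S_0=E_n(WW^{\mathsf T}),\quad S=S_0-\bar W\bar W^{\mathsf T},\quad D=S-I,\quad D_i=\frac1n\sum_{j\ne i}(W_jW_j^{\mathsf T}-I).$$
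Then $D_i$ is independent of $W_i$, and
$$D=D_i+(W_iW_i^{\mathsf T}-I)/n-\bar W\bar W^{\mathsf T}.\tag{A.1}$$
Assumption 1 and independence give, for each unit vector $v$,
$$\begin{gathered}EU^4\le Kd^2,\qquad E\|\bar W\|^4\le C\epsilon^4,\qquad E\|D\|_F^2\le Cd\epsilon^2,\\ E(v^{\mathsf T}D_iv)^2\le K/n,\qquad E\|D_iv\|^2+E\|Dv\|^2\le C\epsilon^2.\end{gathered}\tag{A.2}$$

**Lemma 1.** *Let $\zeta_1,\dots,\zeta_m$ be i.i.d. and centered, with covariance $\Sigma$ and $E(a^{\mathsf T}\zeta_1)^4\le2K(a^{\mathsf T}\Sigma a)^2$ for all $a$. With probability at least $1-C\sqrt{d/m}$, the function (4.1) satisfies $|\Psi(a)-a^{\mathsf T}\Sigma a|\le1/10$ whenever $a^{\mathsf T}\Sigma a\le3/2$.*

*Proof.* We may assume that $\tau=\sqrt{m/d}$ is large. For such $a$, $0\le a^{\mathsf T}\Sigma a-E\Psi(a)\le5K/\tau\le1/20$. The function $\min(t^2,\tau)$ is $2\sqrt\tau$-Lipschitz and vanishes at zero. Let $\sigma_j$ be independent random signs. Symmetrization and the contraction inequality (Ledoux and Talagrand, 1991, Theorem 4.12) give
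$$E\sup_a|\Psi(a)-E\Psi(a)|^2\le C\tau E\Big\|\frac1m\sum_j\sigma_j\Sigma^{-1/2}\zeta_j\Big\|^2=C\sqrt{d/m}.$$
Markov's inequality completes the proof. $\square$

Let $\mathcal E=\{S_0\succeq\frac34I,\ \|\bar W\|\le\frac12\}$. Lemma 1 applied to the $W_i$, together with (A.2), gives $P(\mathcal E^c)\le C\epsilon$. On $\mathcal E$ we have $S\succeq I/2$ and
$$\hat W_i=A(W_i-\bar W),\qquad A=\hat\Sigma^{-1/2}\Sigma^{1/2},\qquad A^{\mathsf T}A=S^{-1}.$$
The next lemma is a form of the relative perturbation bound for polar factors in Li (1997). We include its proof.

**Lemma 2.** *On $\mathcal E$, $\|(A-I)S^{1/2}\|_F\le3\|D\|_F$.*

*Proof.* Let $R=S^{1/2}$. The matrix $O=AR$ is orthogonal, and $\hat\Sigma^{1/2}O=\Sigma^{1/2}R$. Hence $\Sigma^{1/2}=\hat\Sigma^{1/2}OR^{-1}$ and, by transposition, $\hat\Sigma^{1/2}=OR\Sigma^{1/2}$. It follows that
$$\hat\Sigma^{1/2}(O-I)+(O-I)\Sigma^{1/2}=\hat\Sigma^{1/2}O(I-R^{-1})+O(I-R)\Sigma^{1/2}.$$
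Use an eigenbasis of $\hat\Sigma$ on the left and of $\Sigma$ on the right. Each entry of $O-I$ is then a convex combination of the corresponding entries of $O(I-R^{-1})$ and $O(I-R)$. So
$$\|O-I\|_F^2\le\|I-R^{-1}\|_F^2+\|I-R\|_F^2\le3\|I-R\|_F^2.$$
Thus $\|O-R\|_F\le(1+\sqrt3)\|I-R\|_F\le3\|D\|_F$. $\square$

### A.2. Proof of Theorem 1

By (2.3),
$$\|\breve\Sigma_{U\Theta}-\Sigma_{U\Theta}\|_{\rm HS}\le\|(E_n-E)\Phi(U,V)\|_{\rm HS}+CL\{E_n\|\hat V-V\|+E_n(1\wedge|\hat U-U|)\}.\tag{A.3}$$
The first term has second moment at most $CL^2/n$. By the bounded differences inequality, it is at most $CL\sqrt{u/n}$ with probability at least $1-e^{-u}$.

*Directions.* Work on $\mathcal E$. Since $\|\hat V_i-V_i\|\le2\min(1,\|\hat W_i-W_i\|/U_i)$ and $\|A\|\le\sqrt2$,
$$\|\hat V_i-V_i\|\le2\|(A-I)W_i\|/U_i+C\min(1,\|\bar W\|/U_i).$$
Lemma 2 gives $\|A-I\|\le C\|D\|_F$ and
$$E_n\|(A-I)W\|^2=\|(A-I)S^{1/2}\|_F^2+\|(A-I)\bar W\|^2\le C\|D\|_F^2.$$
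Use the first bound for the terms with $U_i<1$. Use the second, with the Cauchy–Schwarz inequality, for the others. For every $\eta>0$ this yields
$$E_n\|\hat V-V\|\le C\|D\|_F\{E_n\min(1,U^{-2})\}^{1/2}+C(1+\|\bar W\|/\eta)\,E_n\min(1,\eta/U).\tag{A.4}$$
By Assumption 2, the two sample averages on the right have means at most $K/d$ and $C\eta$. The second has variance at most $1/n$. Taking $\eta=\epsilon$, and using (A.2), the Cauchy–Schwarz inequality and $P(\mathcal E^c)\le C\epsilon$, we get
$$E\|\hat V_1-V_1\|\le C\epsilon.\tag{A.5}$$

*Radii.* On $\mathcal E$, $\hat U_i=\|S^{-1/2}(W_i-\bar W)\|$. Since $|\sqrt x-1|\le|x-1|$,
$$|\hat U_i-U_i|\le\sqrt2\|\bar W\|+U_i|V_i^{\mathsf T}(S^{-1}-I)V_i|.\tag{A.6}$$
Let $b_i=(U_i^2+1)/n+\|\bar W\|^2$, so that $\|D-D_i\|\le b_i$. The identity $S^{-1}=I-D+DS^{-1}D$ gives
$$|\hat U_i-U_i|\le\sqrt2\|\bar W\|+U_i\{|V_i^{\mathsf T}D_iV_i|+b_i+2\|DV_i\|^2\}.\tag{A.7}$$
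We have $P(U_i^2>n)\le\epsilon^2$. If $U_i^2\le n$, then $b_i\le3$ and $\|DV_i\|^2\le2\|D_iV_i\|^2+6b_i$. By (A.2) and the independence of $D_i$ and $W_i$,
$$E(U_i|V_i^{\mathsf T}D_iV_i|)\le C\epsilon,\qquad E(U_i\|D_iV_i\|^2)+E(U_ib_i)\le Cd^{3/2}/n.$$
Hence
$$E(1\wedge|\hat U_1-U_1|)\le C(\epsilon+d^{3/2}/n).\tag{A.8}$$
Now (3.1) follows from (A.3), (A.5) and (A.8).

*Tail bound.* Let $\eta=\sqrt{du/n}$, which we may assume to be at most $c$. Under Assumption 4, with probability at least $1-Ce^{-u}$,
$$\|S_0-I\|+\|\bar W\|\le C\sqrt{(d+u)/n}.\tag{A.9}$$
Moreover, $\|U\|_{L_q}\le C\sqrt{d+q}$ and $\|v^{\mathsf T}D_iv\|_{L_q}\le C\sqrt{q/n}$ for unit $v$ and $1\le q\le n$. These are the standard consequences of Bernstein's inequality and a net argument (Vershynin, 2018, Theorems 2.8.1 and 4.6.1).

On the event (A.9), $\mathcal E$ holds, $\|D\|\le C\sqrt{(d+u)/n}$, and $E_nU\le(\operatorname{tr}S_0)^{1/2}\le\sqrt{2d}$. For a $[0,1]$-valued variable $Y$, Bernstein's inequality gives $E_nY\le2EY+Cu/n$ with probability at least $1-e^{-u}$. So the two averages in (A.4) are at most $C/d$ and $C\eta$. Since $\|D\|_F\le\sqrt d\|D\|$, we get $E_n\|\hat V-V\|\le C\eta$.

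If $u\ge d$, then (A.6) and $\|S^{-1}-I\|\le2\|D\|$ give $E_n|\hat U-U|\le C\eta$. If $u<d$, then (A.7) and (A.9) give
$$E_n|\hat U-U|\le C\Big(\eta+\frac{d^{3/2}}n\Big)+\frac1n\sum_iU_i\Big\{|V_i^{\mathsf T}D_iV_i|+\frac{U_i^2+1}n\Big\}.$$
Each summand, and hence their average, has $L_u$ norm at most $C(\eta+d^{3/2}/n)$. The average exceeds $e$ times this bound with probability at most $e^{-u}$. Thus (3.2) holds with probability at least $1-Ce^{-u}$. Replacing $u$ by $u+\log C$ finishes the proof. $\square$

### A.3. Proof of Proposition 1

*Step 1: the matrix $Q$.* The differences $\zeta_j$ satisfy the hypothesis of Lemma 1, because $(K+3)/2\le2K$. Work on the event of that lemma. Every $Q$ with $0.9Q\preceq\Sigma\preceq1.1Q$ is admissible, so a rational admissible matrix exists.

Let $Q$ be admissible and $a^{\mathsf T}Qa=1$. If $a^{\mathsf T}\Sigma a<1/2$, then $\Psi(a)\le0.6$. If $a^{\mathsf T}\Sigma a>3/2$, then $\Psi(a)\ge1.4$, since $\Psi$ is nondecreasing along rays. Both contradict admissibility. So $G=Q^{-1/2}\Sigma Q^{-1/2}$ and $B=I-G$ satisfy $\|B\|\le1/2$.

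From now on we condition on the first group. The $\xi_j$ are i.i.d., with $E\xi\xi^{\mathsf T}=G$ and $E(v^{\mathsf T}\xi)^4\le C$ for unit $v$. Since $\|Q^{-1/2}x\|^2\le\frac32x^{\mathsf T}\Sigma^{-1}x$, it suffices to show that $E\{v^{\mathsf T}(H-G^{-1})v\}^2\le C/m$ for unit $v$.

*Step 2: expansion.* Write $I-\xi_j\xi_j^{\mathsf T}=B+Z_j$, where $EZ_j=0$. For nonnegative integers $a=(a_0,\dots,a_r)$ with sum $|a|$, let
$$f_a(Z_1,\dots,Z_r)=v^{\mathsf T}(2B)^{a_0}Z_1(2B)^{a_1}\cdots Z_r(2B)^{a_r}v.$$
Let $Y_{r,a}$ be the average of $f_a(Z_{j_1},\dots,Z_{j_r})$ over distinct indices. Expanding the products in $H$ gives
$$v^{\mathsf T}Hv=\sum_{k=0}^Nv^{\mathsf T}B^kv+\sum_{r=1}^N\ \sum_{|a|\le N-r}2^{-|a|}Y_{r,a}.$$
The first sum is within $2^{-N}\le2m^{-1/2}$ of $v^{\mathsf T}G^{-1}v$. Put $\bar d=\max(d,\sqrt m)$. We will prove that
$$EY_{r,a}^2\le C^r\bar d^{\,r-1}/m^r,\qquad1\le r\le N.\tag{A.10}$$
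Since $\sum_a2^{-|a|}\le2^{r+1}$, the second sum then has $L_2$ norm at most $Cm^{-1/2}\sum_{r\ge1}(C\bar d/m)^{(r-1)/2}$. This is at most $Cm^{-1/2}$, because $d\le cm$ makes $\bar d/m$ small. So it remains to prove (A.10).

The function $f_a$ is multilinear and the $Z_j$ are centered, so terms with different index sets are uncorrelated. Therefore
$$EY_{r,a}^2=\frac1{(m)_r}\sum_\pi I_\pi,\qquad I_\pi=E[f_a(Z_1,\dots,Z_r)f_a(Z_{\pi(1)},\dots,Z_{\pi(r)})],\tag{A.11}$$
where $\pi$ ranges over the permutations of $\{1,\dots,r\}$.

*Step 3: the fourth moment tensor.* Let $T=E(Z_1\otimes Z_1)=E\xi^{\otimes4}-G\otimes G$. We claim that contracting any $q\in\{0,\dots,4\}$ of its four indices with unit vectors $v_1,\dots,v_q$ leaves a tensor with
$$\|T(v_1,\dots,v_q)\|_F\le C\bar d^{\,1-q/4}.\tag{A.12}$$
For an independent copy $\xi'$ of $\xi$, we have $E(\xi^{\mathsf T}\xi')^4\le CE\|\xi\|^4\le Cd^2$. By Hölder's inequality with four factors, the squared norm of the contracted $E\xi^{\otimes4}$ satisfies
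$$E\Big[(\xi^{\mathsf T}\xi')^{4-q}\prod_{l\le q}(v_l^{\mathsf T}\xi)(v_l^{\mathsf T}\xi')\Big]\le Cd^{(4-q)/2}.$$
A copy of $G$ with $q'\le2$ indices contracted has norm at most $Cd^{1/2-q'/4}$, which handles $G\otimes G$. This proves (A.12).

*Step 4: one permutation.* By independence, $I_\pi$ is a contraction of $r$ copies of $T$, placed at vertices $1,\dots,r$. At each vertex, two indices belong to the path $1,2,\dots,r$, and two to the path $\pi(1),\dots,\pi(r)$. Each edge carries a matrix of norm at most one. Each of the four path ends carries a vector of norm at most one.

Contract the vertices in the order $1,\dots,r$. After vertex $i$, the partial result is a tensor indexed by the edges between $\{1,\dots,i\}$ and the remaining vertices. Adding a vertex applies a linear map from its edges to earlier vertices into its edges to later vertices, tensored with an identity. Hence $|I_\pi|$ is at most the product of the operator norms of these $r$ maps.

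By (A.12), a vertex carrying $q$ path ends contributes at most $C\bar d^{\,1-q/4}$. As there are four ends, these bounds multiply to $C^r\bar d^{\,r-1}$.

Some vertices contribute less. Call $j\in\{2,\dots,r-1\}$ a *turning point* if $\pi(j)$ is larger than both $\pi(j-1)$ and $\pi(j+1)$, or smaller than both. If also $\pi(j)\notin\{1,r\}$, then vertex $\pi(j)$ carries no path end, and has three edges on one side and one on the other. Its operator norm is a supremum over unit vectors placed on the single edge. By (A.12) with $q=1$, it contributes $C\bar d^{\,3/4}$ in place of $C\bar d$. So, if $\pi$ has $t$ turning points,
$$|I_\pi|\le C^r\bar d^{\,r-1-(t-2)_+/4}.$$

*Step 5: summation.* Cutting $\pi$ after each turning point gives $t+1$ monotone blocks with alternating directions. The permutation is determined by the first direction and by the block containing each value. So at most $2(t+1)^r$ permutations have $t$ turning points. Since $\bar d\ge2^N\ge2^r$,
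$$\sum_\pi\bar d^{\,-(t(\pi)-2)_+/4}\le2\sum_{t\ge0}\big\{(t+1)2^{-(t-2)_+/4}\big\}^r\le2\Big\{\sum_{t\ge0}(t+1)2^{-(t-2)_+/4}\Big\}^r\le C^r.$$
Together with (A.11) and $(m)_r\ge(m/2)^r$, this proves (A.10). $\square$

### A.4. Proof of Theorem 2

Let $\varrho_i=\|\Sigma^{-1/2}(X_i-\check\mu_i)\|$. Then $E|\varrho_i-U_i|\le\sqrt{d/(2m)}$ and $E\varrho_i\le C\sqrt d$. Condition on $X_i$ and the first group, and use $|\sqrt{y_+}-\varrho|\le|y-\varrho^2|/\varrho$. On the event of Proposition 1, the conditional mean of $|\tilde U_i-\varrho_i|$ is at most $C\varrho_i/\sqrt m$. Hence
$$E(1\wedge|\tilde U_i-U_i|)\le C\epsilon.\tag{A.13}$$
The first assertion follows from (A.5), (A.13), and (A.3) with $\tilde U$ in place of $\hat U$.

For the second, the case $b>n$ follows from (2.3). Otherwise, by Markov's inequality, each block has error above $CL\min\{1,\sqrt{du/n}\}$ with probability at most $1/4$. By Hoeffding's inequality, at least half the blocks do so with probability at most $e^{-b/8}\le e^{-u}$. $\square$

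### A.5. Proof of Theorem 3

All constants in this proof are absolute. Let $k(x)=e^{-x^2/2}$, and let $(U',V')$ be an independent copy of $(U,V)$. Since $E_0h(V)=0$,
$$5\Delta^2/L^2=E[k(U-U')\rho(V,V')],\qquad\rho(v,v')=h(v)h(v')+e^{v^{\mathsf T}v'-1}-c_d,\tag{A.14}$$
where $c_d=E_0e^{v^{\mathsf T}V-1}=e^{-1}+O(1/d)$. The same formula holds for $\breve\Sigma_{U\Theta}$, with a double sample average.

*The distributions.* Suppose first that $d$ exceeds a large constant. Let $\omega_1,\omega_2\in\mathbb R^p$ be spherical, with squared norms uniform on $[p-1,p+1]$. Let $\omega_3$ be uniform on $[-\sqrt3,\sqrt3]$ if $d$ is odd, and absent otherwise. For $0\le t\le p^{-1/2}$, let $J\in\{1,2,3\}$ have probabilities $(q_1,q_2,q_3)=(\frac13+t,\frac13-t,\frac13)$. Take all these variables independent. Let $P_t$ be the law of $X=(\sqrt{a_J}\,\omega_1,\sqrt{b_J}\,\omega_2,\omega_3)$, where
$$(a_1,a_2,a_3)=\big(\tfrac54-p^{-1/2},\,1+p^{-1/2},\,\tfrac34\big),\qquad(b_1,b_2,b_3)=\big(\tfrac14,\tfrac12,\tfrac94\big).$$
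The mean is zero and the covariance matrix is diagonal. Its entries on the three blocks are $\alpha_t=1+t(a_1-a_2)$, $\beta_t=1+t(b_1-b_2)$ and $1$. The vectors $\omega_1,\omega_2$ are sub-Gaussian, and on their support they have density $\frac12\Gamma(p/2)\pi^{-p/2}\|x\|^{2-p}\le1$. So $P_t$ satisfies (TL).

Let $r_j(t)^2=p(a_j/\alpha_t+b_j/\beta_t)$ and $(h_1,h_2,h_3)=(\frac23,\frac13,-\frac12)$. A dot denotes differentiation in $t$ with the $\omega$'s fixed. Given $J=j$, uniformly in $t$ and the $\omega$'s,
$$U=r_j+O(p^{-1/2}),\quad\dot U=\dot r_j+O(p^{-1/2}),\quad h(V)=h_j+O(p^{-1/2}),\quad\|\dot V\|=O(1).\tag{A.15}$$
Also $E(VV^{\mathsf T}\mid J)\preceq CI/p$, so $E|V^{\mathsf T}V'|\le Cp^{-1/2}$ and
$$E|\rho(V,V')-h_Jh_{J'}|\le Cp^{-1/2}.\tag{A.16}$$
Both $r_1$ and $r_2$ equal $\sqrt{3p/2}+O(1)$, while $r_3=\sqrt{3p}+O(1)$. Further, $r_2(0)^2-r_1(0)^2=2\sqrt p$ and $2r_j\dot r_j=-p(a_j-b_j)/4+O(\sqrt p)$. Hence $\dot r_j=O(\sqrt p)$, and the gap $\delta(t)=r_2(t)-r_1(t)$ satisfies
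$$\delta(0)=\sqrt{2/3}+O(p^{-1/2}),\qquad\dot\delta=\frac{\sqrt p}{8\sqrt6}+O(1).$$
In particular, $\delta(t)\in[\frac12,1]$ throughout the range of $t$.

*Proof of (a).* Let $\varphi(t)$ be the value of (A.14) under $P_t$. Write it as a sum over $(J,J')$ and differentiate. The derivatives of the weights and of $\rho$ contribute $O(1)$. By (A.15) and (A.16),
$$\dot\varphi=\sum_{j,l}q_jq_lh_jh_lk'(r_j-r_l)(\dot r_j-\dot r_l)+O(1)=2q_1q_2h_1h_2k'(\delta)\dot\delta+O(1)\le-c\sqrt p.$$
Here we used that $k'(r_3-r_j)$ is exponentially small in $p$ for $j=1,2$. As $\varphi$ is bounded, $\Delta(P_0)-\Delta(P_t)\ge cL\sqrt p\,t$.

The Kullback–Leibler divergence of $P_t$ from $P_0$ is at most the $\chi^2$ divergence between the laws of $J$, which is $6t^2$. Take $t=\min\{p^{-1/2},\sqrt{u/(12n)}\}$, so that the divergence for $n$ observations is at most $u/2$. Every test between two laws with divergence at most $u/2$ has an error probability of at least $\frac14e^{-u/2}$ (Tsybakov, 2009, Theorem 2.2). Applying this to the test that selects the value of $\Delta$ nearer to $\hat\Delta$ proves (a) for large $d$.

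For the finitely many remaining $d$, use $(1-t)N(0,I)+tF$, where $F$ is uniform on $[-\sqrt3,\sqrt3]^d$. These laws satisfy (TL), with mean zero and identity covariance. So $\Delta=t\Delta(F)$, and $\Delta(F)\ge cL$ because the product kernel is characteristic. The $\chi^2$ divergence from $N(0,I)$ is at most $Ct^2$. The same argument applies with $t=\min\{1,c\sqrt{u/n}\}$.

*Proof of (b).* By (a), it suffices to treat $C_1\sqrt n\le d\le c_1n$, with $C_1$ large and $c_1$ small. In this range $d$ is large and $p^{-1/2}\le\epsilon$. We work under $P_0$, for which $\Sigma=I$. Let $M=E(U^2WW^{\mathsf T})$.

We first expand $\hat U_i$. On $\mathcal E$, $S^{-1}=I-D+D^2-D^3S^{-1}$. By sub-Gaussianity, $E\|D\|^3\le C\epsilon^3$. By (A.1), (A.2) and $E(V_i^{\mathsf T}\bar W)^2\le C/n$,
$$E|V_i^{\mathsf T}DV_i-U_i^2/n|\le Cn^{-1/2},\qquad E\big|\|DV_i\|^2-\|D_iV_i\|^2\big|\le C\epsilon^3.$$
For a unit vector $v$, $nD_iv$ is a sum of $n-1$ independent copies of $z=(WW^{\mathsf T}-I)v$. This vector is centered, with $E\|z\|^2=v^{\mathsf T}Mv-1$, $E\|z\|^4\le Cd^2$ and $\|Ezz^{\mathsf T}\|\le C$. So $\|D_iv\|^2$ has mean $v^{\mathsf T}Mv/n+O(1/n)$, and variance at most $C(d^2/n^3+d/n^2)\le C/n$.

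Put $x_i=(V_i^{\mathsf T}MV_i-U_i^2)/n$, so that $|x_i|\le C\epsilon^2$. We have shown that
$$E\big[|V_i^{\mathsf T}S^{-1}V_i-1-x_i|\,1_{\mathcal E}\big]\le C(n^{-1/2}+\epsilon^3).$$
Take square roots, multiply by $U_i\le C\sqrt d$, and allow for $\bar W$ as in (A.6). This gives
$$E\big[|\hat U_i-U_i(1+x_i/2)|\,1_{\mathcal E}\big]\le C\epsilon(1+d^{3/2}/n).\tag{A.17}$$

The matrix $M$ is diagonal. Its entries on the three blocks are $\frac{15}8p+O(\sqrt p)$, $\frac{21}8p+O(\sqrt p)$ and $O(p)$. Hence $V^{\mathsf T}MV=p(\frac94-\frac38h_J)+O(\sqrt p)$. On the event $\mathcal J=\{J_1=1,J_2=2\}$, which has probability $1/9$, (A.15) and (A.17) therefore give
$$\hat U_2-\hat U_1=\delta+s+R,\qquad s=\frac{p\sqrt{3p/2}}{16n},\qquad E(|R|1_{\mathcal E}\mid\mathcal J)\le C\epsilon(1+s),$$
where $\delta=\delta(0)$. With $\bar s=\min(1,s)$, we have
$$k(\delta+s+R)\le k(\delta+\bar s)+\bar s|R|/s.$$
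For $s\le1$ this holds because $k$ is 1-Lipschitz. For $s>1$ it is trivial if $|R|\ge s$. Otherwise it follows from $s+R\ge1-|R|/s$, since $k$ also decreases on $[0,\infty)$. Consequently,
$$E[k(\hat U_2-\hat U_1)\mid\mathcal J]\le k(\delta)-c\bar s+C\epsilon.\tag{A.18}$$

Let $\breve\varphi=5\|\breve\Sigma_{U\Theta}\|_{\rm HS}^2/L^2$. Since $\rho$ is bounded and Lipschitz, (A.5) and (A.16) give
$$E\breve\varphi=E[k(\hat U_1-\hat U_2)h_{J_1}h_{J_2}]+O(\epsilon).$$
Bound $k$ by one when $J_1=J_2$, and drop the terms with $h_{J_1}h_{J_2}<0$. By (A.18),
$$E\breve\varphi\le\tfrac19\{h_1^2+h_2^2+h_3^2+2h_1h_2k(\delta)\}-c\bar s+C\epsilon.$$
By (A.15) and (A.16), the first term is $\varphi(0)+O(\epsilon)$. For large $C_1$ and small $c_1$, the ratio $\epsilon/\bar s$ is small, so $\varphi(0)-E\breve\varphi\ge c\bar s$. Since $\varphi(0)$ and $\breve\varphi$ are bounded, $E|\breve\varphi^{1/2}-\varphi(0)^{1/2}|\ge c\bar s$. This proves (b). $\square$

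### A.6. Proof of Theorem 4

Let $\eta=(d\log d/n)^{1/6}$, which we may assume to be small. The decomposition (A.3) holds with $L=1$ and with $1\wedge\|\hat\Theta-\Theta\|$ in place of $\|\hat V-V\|$. The bounds (A.8) and (A.13) use only Assumption 1. So it suffices to show that $E(1\wedge\|\hat\Theta_1-\Theta_1\|)\le C\eta^2$.

Rescale so that $I\preceq\Sigma\preceq KI$. On $\mathcal E$, for a unit vector $v$,
$$E_n\{v^{\mathsf T}(\hat W-W)\}^2=\|\hat\Sigma^{1/2}(\hat\Sigma^{-1/2}-\Sigma^{-1/2})v\|^2+(v^{\mathsf T}\bar W)^2.$$
The integral formula for the inverse square root gives
$$\hat\Sigma^{-1/2}-\Sigma^{-1/2}=-\frac2\pi\int_0^\infty(\hat\Sigma+t^2I)^{-1}\Sigma^{1/2}D\,\Sigma^{1/2}(\Sigma+t^2I)^{-1}\,dt.$$
On $\mathcal E$, $\|\hat\Sigma^{1/2}(\hat\Sigma+t^2I)^{-1}\|\le\sqrt2$. The nonrandom vector $\Sigma^{1/2}(\Sigma+t^2I)^{-1}v$ has norm at most $C/(1+t^2)$. Let $y=\hat W_1-W_1$. Minkowski's inequality, (A.2) and exchangeability give $E[(v^{\mathsf T}y)^21_{\mathcal E}]\le C\epsilon^2$.

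Write $w^{(k)}$ for the last $\min(k,d)$ coordinates of $w$. Let $k$ range over the powers of two in $[2,d]$, and put $Y=\sum_k\|y^{(2k)}\|^2/k$. Then $E(Y1_{\mathcal E})\le C\eta^6$. The density condition gives $P(\|W^{(k)}\|\le\eta\sqrt k)\le(C\eta)^k$. So, outside an event of probability at most $C\eta^2$, $\mathcal E$ holds and
$$Y<\eta^4,\qquad|(W_1)_{d-1}|>2\eta^2,\qquad\|W_1^{(k)}\|>\eta\sqrt k\ \text{ for all }k.$$
In that case, every $w$ on the segment from $W_1$ to $\hat W_1$ has $w_{d-1}\ne0$ and $\|w^{(k)}\|\ge\eta\sqrt k/2$. In particular, the angles are smooth along the segment. The Euclidean line element in polar coordinates gives
$$\sum_{l=2}^{\min(2k,d)}\|w^{(l)}\|^2\,\dot\theta_{d-l+1}^2\le\|y^{(2k)}\|^2,$$
where the dot now denotes the derivative along the segment. Keeping the terms with $k\le l<2k$ and summing over $k$, we get $\|\dot\theta\|^2\le4Y/\eta^2$. Hence $\|\hat\Theta_1-\Theta_1\|\le2\sqrt Y/\eta$. Since $E(\sqrt Y1_{\mathcal E})\le C\eta^3$, the proof is complete. $\square$
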